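\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem*{introexamplecont}{Example B (continued)}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\Fb}{\overline{\mathbf{F}}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\qedex}{\hfill\ensuremath{\lozenge}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
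\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Algebraic independence for dynamical zeta functions]{Algebraic independence for dynamical zeta functions of abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P55, 11J85, 14K02, 37C30, 12H05}
\keywords{Abelian variety, Artin--Mazur zeta function, hypertranscendence, Mahler's method, natural boundary}

\begin{abstract}
The dynamical zeta function $\zeta_\sigma$ of an endomorphism $\sigma$ of an abelian variety in positive characteristic is known to be either rational or transcendental with a natural boundary. We prove that in the second case the numbers $\zeta_\sigma^{(j)}(\alpha)/\zeta_\sigma(\alpha)$, $j\geq1$, are algebraically independent for every nonzero algebraic $\alpha$ in the disc of convergence. There is no exceptional point, although such points do occur for tori.

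We also show that $\zeta_\sigma$ then satisfies no algebraic differential equation, even with coefficients that are merely meromorphic near one point of the boundary. Finally, zeta functions of endomorphisms of algebraic groups, in possibly different characteristics, are differentially independent unless a nontrivial monomial in them is rational.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an abelian variety over an algebraically closed field of characteristic $p>0$. An endomorphism $\sigma$ of $A$ is \emph{confined} if every iterate $\sigma^n$ has a finite number $\sigma_n$ of fixed points. These numbers are encoded by the Artin--Mazur zeta function or by its logarithmic derivative,
$$\zeta_\sigma(z)\coloneqq\exp\sum_{n\geq1}\sigma_n\frac{z^n}{n},\qquad Z_\sigma(z)\coloneqq\frac{z\zeta_\sigma'(z)}{\zeta_\sigma(z)}=\sum_{n\geq1}\sigma_nz^n.$$
We write $1/\Lambda$ for the radius of convergence.

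Byszewski and Cornelissen call $\sigma$ \emph{very inseparable} if all the isogenies $\sigma^n-1$ are separable. Their main theorem \cite[Thm.\ A]{BC} says that $\zeta_\sigma$ is rational in that case, and that otherwise $\zeta_\sigma$ is transcendental and $Z_\sigma$ satisfies no linear differential equation over $\C(z)$. Under a dominant root hypothesis they also showed that $|z|=1/\Lambda$ is a natural boundary. That hypothesis was removed by Baril Boudreau, Holmes and Nguyen \cite{BHN}. Byszewski, Cornelissen and Houben \cite{BCH} extended the first dichotomy to all algebraic groups over $\Fb_p$, and the second to hyperbolic endomorphisms of such groups. These results leave two questions unanswered:
\begin{enumerate}
\item[(Q1)] Can an irrational $\zeta_\sigma$ satisfy a \emph{nonlinear} algebraic differential equation?
\item[(Q2)] What is the arithmetic nature of its expansion at an algebraic point?
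\end{enumerate}
A natural boundary does not settle (Q1): the theta series $\sum z^{n^2}$ has one and satisfies such an equation. Our main result addresses (Q2), and implies a negative answer to (Q1).

\begin{introtheorem}[= Theorem \ref{values}]\label{A}
Let $\sigma$ be a confined endomorphism of an abelian variety over an algebraically closed field of characteristic $p>0$, and suppose that $\sigma$ is not very inseparable. Then for every algebraic $\alpha$ with $0<|\alpha|<1/\Lambda$, the numbers
$$\frac{\zeta_\sigma'(\alpha)}{\zeta_\sigma(\alpha)},\quad\frac{\zeta_\sigma''(\alpha)}{\zeta_\sigma(\alpha)},\quad\frac{\zeta_\sigma'''(\alpha)}{\zeta_\sigma(\alpha)},\quad\dots$$
are algebraically independent over $\Q$. Equivalently, so are the numbers $\sum_n n^j\sigma_n\alpha^n$ for $j\geq0$.
\end{introtheorem}

Thus $\zeta_\sigma(\alpha),\zeta_\sigma'(\alpha),\dots$ satisfy no homogeneous algebraic relation over $\Qb$. Moreover, the single number $Z_\sigma(\alpha)$ detects the dichotomy: it is algebraic if and only if $\sigma$ is very inseparable.

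\begin{introexample}
Take doubling on an ordinary elliptic curve in characteristic $3$, the running example of \cite{BC}. Here $\sigma_n=(2^n-1)^2|2^n-1|_3$ and $\Lambda=4$. At $\alpha=1/8$ we obtain that the numbers
$$\sum_{n\geq1}n^j(2^n-1)^2\,|2^n-1|_3\,8^{-n}\qquad(j\geq0)$$
are algebraically independent. \qedex
\end{introexample}

For (Q1) we can allow far more general coefficients than rational functions. The next statement contains both transcendence and the existence of the natural boundary; the latter, from \cite{BHN}, is an input to its proof.

\begin{introtheorem}[= Theorem \ref{boundary}]\label{C}
Let $\sigma$ be as in Theorem \ref{A}, and let $U$ be any open disc centred on the circle $|z|=1/\Lambda$. Then $\zeta_\sigma$ satisfies no nontrivial algebraic differential equation whose coefficients are meromorphic on $U$.
\end{introtheorem}

Over $\C(z)$ we can treat several zeta functions at once, including those of \cite{BCH}.

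\begin{introtheorem}[= Theorem \ref{families}]\label{D}
Let each of $\tau_1,\dots,\tau_k$ be a confined endomorphism of an abelian variety over an algebraically closed field of positive characteristic, or of an algebraic group over some $\Fb_p$. The characteristics may differ. Exactly one of the following holds:
\begin{enumerate}
\item $\zeta_{\tau_1}^{n_1}\cdots\zeta_{\tau_k}^{n_k}$ is rational for some nonzero $(n_1,\dots,n_k)\in\Z^k$;
\item the functions $\zeta_{\tau_i}^{(j)}$ $(1\leq i\leq k,\ j\geq0)$ are algebraically independent over $\C(z)$.
\end{enumerate}
\end{introtheorem}

Theorems \ref{C} and \ref{D} rest on the fact that $Z_\sigma(\omega z)-Z_\sigma(z)$ is rational for every root of unity $\omega$ of $p$-power order. This lets us use the classical argument of H\"older and Ostrowski \cite{Ost} (see \cite{HS} for its Galois-theoretic form). Rotations by roots of unity also drive the proof in \cite{BHN}.

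For Theorem \ref{A}, we write $Z_\sigma$ in terms of rescalings of the series $\sum|n|_p^uz^n$. The Mahler equations of such series were exploited by Royals and Ward in the appendix to \cite{BC}. Each of them is hypertranscendental, as is every irrational Mahler function \cite{ADH}, but $Z_\sigma$ itself is not a Mahler function. We use Mahler's method in several variables \cite{Kub,LP1,AF}, with the device of Loxton and van der Poorten \cite{LP2} for multiplicatively dependent points; values of related Lambert series at such points were studied in \cite{BV}. This expresses our numbers linearly in algebraically independent ones. The main work, in Section \ref{nonvan}, is to show that these linear forms never vanish. The proof uses the Rosati involution and the $p$-divisible group of $A$, and some such input is needed.

\begin{introexamplecont}
Replace the elliptic curve by $\mathbf G_m$ in characteristic $2$ and take $\tau(x)=x^3$. Then $\tau_n=(3^n-1)|3^n-1|_2$ and $\zeta_\tau$ is transcendental. The series $F(z)=\sum n|n|_2z^n$ satisfies $F(z)-F(z^2)=\sum_{2\nmid n}nz^n$, and so
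$$\sum_{n\geq1}n\tau_n9^{-n}=\frac{F(1/3)-F(1/9)}{4}+\frac14\sum_{2\nmid n}n(3^{-n}-9^{-n})=\frac{2631}{12800}.$$
Hence Theorem \ref{A} is false for tori. \qedex
\end{introexamplecont}

We end with what is \emph{not} proved here.

\begin{question}
In Theorem \ref{A}, is $\zeta_\sigma(\alpha)$ itself transcendental, and even algebraically independent of the quotients listed there?
\end{question}

We could not decide this. The basic function $\Phi=\exp\sum|n|_p^uz^n/n$ satisfies an equation expressing $\Phi(z^p)$ through $\Phi(z)^{p^{u+1}}$. Nishioka's theorem on such equations \cite{Nis} requires the exponent to be less than $p^2$, and here $u\geq1$.

\section{Generalities}

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}\textbf{Standing assumptions.} $A$ has dimension $g$ and $p$-rank $g_0$, and $\sigma\in\End(A)$ is confined. We regard $\Qb$ as a subfield of $\C$ and fix an embedding $\Qb\to\Qb_p$. The roots of unity form the group $\mu=\mu_{p^\infty}\times\mu'$. We put $\theta=z\,d/dz$, and $0\in\N$.
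\end{minipage}}
\end{center}

\subsection*{Eigenvalues}
Let $\chi\in\Z[X]$ be the characteristic polynomial of $\sigma$, with roots $\xi_1,\dots,\xi_{2g}$. By \cite[\S2 and \S5]{BC}, no $\xi_i$ is a root of unity, $\Lambda=\prod\max(1,|\xi_i|)$, and
$$\sigma_n=\frac{d_n}{\deg_{\rm i}(\sigma^n-1)},\qquad d_n\coloneqq\deg(\sigma^n-1)=\prod_{i=1}^{2g}(\xi_i^n-1),$$
where $\deg_{\rm i}$ is the inseparability degree.

\begin{lemma}\label{eigen}
The roots can be numbered so that $\xi_{g+i}=\overline{\xi_i}$ for $1\leq i\leq g$ and
$$\sigma_n=d_n\prod_{i\leq 2g-g_0}|\xi_i^n-1|_p.$$
\end{lemma}

\begin{proof}
The $p$-divisible group of $A$ is the product of its multiplicative, local-local and \'etale parts, of heights $g_0$, $2g-2g_0$ and $g_0$. The action of $\sigma$ on their Dieudonn\'e modules gives a factorisation $\chi=\chi_{\rm m}\chi_{\rm ll}\chi_{\rm et}$ over $\Z_p$, and the kernel of an isogeny on each part has order $|\det|_p^{-1}$ \cite[Ch.\ V]{Dem}. So $\deg_{\rm i}(\sigma^n-1)^{-1}$ is the product of $|\xi^n-1|_p$ over the roots $\xi$ of $\chi_{\rm m}\chi_{\rm ll}$.

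Choose a polarisation, with Rosati involution $\dagger$. By duality, $\chi_{\rm et}$ is the characteristic polynomial of $\sigma^\dagger$ on the multiplicative part. In any representation of the semisimple algebra $\End(A)\otimes\Q$, the characteristic polynomial of an element is a product of its reduced characteristic polynomials in the simple factors, taken under embeddings of their centres, with multiplicities independent of the element. The involution $\dagger$ preserves each simple factor and acts on its centre as complex conjugation in every embedding \cite[\S21]{Mum}. Therefore $\chi_{\rm et}=\overline{\chi_{\rm m}}$.

Since $l^{2g}\chi(k/l)=\deg(k-l\sigma)$, we have $\chi\geq0$ on $\R$. Hence $\chi_{\rm ll}\geq0$ on $\R$, and its roots, including the real ones, fall into pairs $\xi,\overline\xi$. As $\xi_1,\dots,\xi_g$, take one root from each pair, followed by the roots of $\chi_{\rm m}$.
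\end{proof}

\subsection*{Fixed points}
Let $s$ be the number of $i\leq2g-g_0$ with $|\xi_i|_p=1$. For these $i$, let $e_i$ be the order of $\xi_i$ in the residue field, and let $e$ be the least common multiple of the $e_i$; it is prime to $p$. Then $\sigma$ is very inseparable exactly when $s=0$.

A \emph{gcd sequence} is a sequence depending only on $\gcd(n,D)$ for some fixed $D$. If it has rational values, it is a $\Q$-linear combination of the sequences $\mathbf 1_{k\mid n}=k^{-1}\sum_{\eta^k=1}\eta^n$.

\begin{lemma}\label{shape}
There are gcd sequences $r_0,\dots,r_s$ with rational values such that
$$\sigma_n=d_n\sum_{u=0}^sr_u(n)|n|_p^u.$$
If $s\geq1$, then $r_s(n)=\kappa\mathbf 1_{e\mid n}$ with $\kappa\neq0$.
\end{lemma}

\begin{proof}
The factor $|\xi_i^n-1|_p$ equals $1$ unless $\xi_i$ is a unit and $e_i\mid n$. In that case it depends only on $\ord_p n$, and there are constants $\kappa_i>0$ and $K$ such that it equals $\kappa_i|n|_p$ when $p^K\mid n$. So $\sigma_n/d_n$ agrees with $\prod_{e_i\mid n}(\kappa_i|n|_p)$ when $p^K\mid n$, which shows that $\prod_{e_i\mid n}\kappa_i$ is always rational. The difference of the two expressions depends only on $\gcd(n,ep^K)$, and we absorb it into $r_0$.
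\end{proof}

\section{Rotations and differential independence}

For $\psi\in\Q^{\N}$, consider the formal series $f_\psi(z)\coloneqq\sum_{n\geq1}\psi(\ord_pn)z^n$. Let $\mathcal R$ be the $\Q$-span of the functions $\lambda z/(1-\lambda z)$ with $\lambda\in\C^*$. If $\psi$ is eventually constant, then $f_\psi(\lambda z)\in\mathcal R$. For $\omega\in\mu_{p^\infty}$, the sequence $(\omega^n-1)\psi(\ord_pn)$ involves only finitely many values of $\psi$, so
\begin{equation}\label{rot}
f_\psi(\omega\lambda z)-f_\psi(\lambda z)\in\mathcal R\qquad(\omega\in\mu_{p^\infty}).
\end{equation}

Fix a basis $\Psi_p$ of $\Q^\N$ modulo the eventually constant sequences that contains $(p^{-uk})_k$ for all $u\geq1$. Fix also a set $\Omega_p\supseteq\mu'$ of representatives of $\C^*/\mu_{p^\infty}$. The \emph{basic series at $p$} are
$$(\theta^jf_\psi)(\lambda z)\qquad(j\geq0,\ \psi\in\Psi_p,\ \lambda\in\Omega_p).$$

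\begin{lemma}\label{lin}
The basic series at $p$ are linearly independent over $\C$ modulo $\C(z)$.
\end{lemma}

\begin{proof}
A relation gives $\sum_\psi\psi(\ord_pn)E_\psi(n)=E(n)$ for large $n$, where $E$ and the $E_\psi$ are exponential polynomials and the roots of the $E_\psi$ lie in $\Omega_p$. Restricting to $n$ divisible by a large power of $p$, we may assume that the roots of $E$ lie in $\Omega_p$ too. Fix a large $k$ and let $n$ run through $p^k+p^{k+1}\N$. The $p^{k+1}$-th powers of elements of $\Omega_p$ are distinct, so $\sum_\psi\psi(k)E_\psi=E$ identically. The $\psi$ remain independent over $\C$ modulo eventually constant sequences, so all $E_\psi$ vanish.
\end{proof}

The next lemma is classical. We recall the proof because we need a variant of it later.

\begin{lemma}\label{ost}
Let a group $\Gamma$ act on a field $F\supseteq\C$ with fixed field $\C$, and let $L\supseteq\C$ be a stable subfield. Suppose that $y_1,\dots,y_k\in F$ satisfy $\gamma y_i-y_i\in L$ for all $\gamma\in\Gamma$. If the $y_i$ are algebraically dependent over $L$, then a nontrivial $\C$-linear combination of them lies in $L$.
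\end{lemma}

\begin{proof}
Order monomials by degree and then lexicographically. Take a monic relation $P\in L[Y_1,\dots,Y_k]$ whose leading monomial is least, of degree $n$ say. The polynomial $P^\gamma(Y+\gamma y-y)$ is a relation with the same leading term, so it equals $P$. Compare homogeneous parts. In degree $n$ we find that $P_n$ has coefficients in $\C$, and in degree $n-1$ that
$$P_{n-1}^\gamma+\sum_i(\gamma y_i-y_i)\,\partial_iP_n=P_{n-1}.$$
Choose a monomial occurring in some $\partial_iP_n$. Let $c_i\in\C$ and $v\in L$ be its coefficients in $\partial_iP_n$ and in $P_{n-1}$. Then $v+\sum c_iy_i$ is invariant, hence constant.
\end{proof}

\begin{proposition}\label{basic}
The basic series at all primes, taken together, are algebraically independent over $\C(z)$.
\end{proposition}

\begin{proof}
Assume this for a finite set $S$ of primes. Let $L\subseteq\C(\!(z)\!)$ be generated over $\C(z)$ by the basic series at $S$, and let $p\notin S$. The group $\mu_{p^\infty}$ acts on $\C(\!(z)\!)$ by rotating $z$. By \eqref{rot} at the primes of $S$, it permutes the generators of $L$ up to adding rational functions. This permutation action is free, since $\mu_{p^\infty}\cap\mu_{\ell^\infty}=1$ for $\ell\in S$.

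If the basic series at $p$ were dependent over $L$, then by \eqref{rot} and Lemma \ref{ost} a nontrivial linear combination $y$ of them would lie in $L$. It involves finitely many generators of $L$, and for suitable $\omega\in\mu_{p^\infty}$ the series $y(\omega z)$ involves a disjoint set of generators. But $y(\omega z)-y(z)\in\C(z)$. So $y\in\C(z)$, contrary to Lemma \ref{lin}.
\end{proof}

\begin{theorem}\label{families}
For $\tau_1,\dots,\tau_k$ as in Theorem \ref{D}, the $\zeta_{\tau_i}^{(j)}$ are algebraically independent over $\C(z)$ if and only if no nontrivial monomial $\prod\zeta_{\tau_i}^{n_i}$ is rational.
\end{theorem}

\begin{proof}
Each $Z_{\tau_i}$ is a $\Q$-linear combination of series $f_\psi(\lambda z)$ at the relevant prime. For abelian varieties this follows from Lemma \ref{shape}. For an algebraic group over $\Fb_p$ it follows from the formula \cite[Thm.\ A]{BCH}
$$\tau_n=|\det(M^n-1)|\,c^n\,r_n\,|n|_p^{s_n}\,p^{-t_n|n|_p^{-1}},$$
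where $M$ is an integral matrix, $c$ is a positive integer, and $r_n\in\Q_{>0}$ and $s_n,t_n\in\N$ are gcd sequences. (The sign of the determinant depends only on the parity of $n$.) Hence, modulo $\mathcal R$, each $Z_{\tau_i}$ is a $\Q$-linear form in basic series with $j=0$.

If these $k$ forms are linearly dependent, some nontrivial integral combination $\sum n_iZ_{\tau_i}$ equals $\sum_\lambda c_\lambda\lambda z/(1-\lambda z)$ with $c_\lambda\in\Z$. Then $\prod\zeta_{\tau_i}^{n_i}=\prod(1-\lambda z)^{-c_\lambda}$ is rational. If they are independent, then all $\theta^jZ_{\tau_i}$ are algebraically independent by Proposition \ref{basic}. The differential field generated by the $k$ functions $\zeta_{\tau_i}$ then has differential transcendence degree $k$ over $\C(z)$, as required. The other implication is trivial.
\end{proof}

\section{Relations at the natural boundary}

From now on, $\sigma$ is not very inseparable, so $s\geq1$. Let $\Delta$ be the disc $|z|<1/\Lambda$. By \cite[Thm.\ 1.2]{BHN}, $\zeta_\sigma$ has no analytic continuation across any point of $\partial\Delta$.

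\begin{theorem}\label{boundary}
Let $U$ be an open disc centred on $\partial\Delta$. The restrictions of $\zeta_\sigma,\zeta_\sigma',\dots$ to $U\cap\Delta$ are algebraically independent over the field $\mathcal M(U)$ of meromorphic functions on $U$.
\end{theorem}

\begin{proof}
Otherwise the functions $y_j=\theta^jZ_\sigma$, $0\leq j\leq k$, are dependent over $\mathcal M(U)$ for some $k$. Among \emph{all} such discs $U$ and all monic relations $P$ over $\mathcal M(U)$, choose a pair for which the leading monomial is least. Let $U'$ be the concentric disc of half the radius.

Let $\omega\in\mu_{p^\infty}$ be so close to $1$ that $\omega U'\subseteq U$. By Lemma \ref{shape} and \eqref{rot}, the functions $R_j(z)=y_j(\omega z)-y_j(z)$ are rational. So $P(\omega z;Y+R(z))$ is a relation over $\mathcal M(U')$ with the same leading term as $P$, and by minimality it equals $P$.

A meromorphic function on a connected open set that is locally invariant under a sequence of rotations $\omega\to1$, $\omega\neq1$, is killed by $\theta$ and hence constant. The end of the proof of Lemma \ref{ost} therefore applies. It gives constants $c_j$, not all zero, and $v\in\mathcal M(U)$ with $\sum c_j\theta^jZ_\sigma=v$ on $U\cap\Delta$. Near a point of $U\cap\partial\Delta$ that is not a pole of $v$, this is a nonsingular linear differential equation. So $Z_\sigma$, and with it $\zeta_\sigma$, continues across that point, a contradiction.
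\end{proof}

\section{Values at algebraic points}

We use the following case of Mahler's method \cite{Kub,LP1}; see also \cite[Cor.\ 3.5 and Thm.\ 5.9]{AF}. Write $\bz=(z_1,\dots,z_r)$ and $\bz^q=(z_1^q,\dots,z_r^q)$.

\begin{theorem}\label{mahler}
Let $q\geq2$ be an integer. Let $F_1,\dots,F_k\in\Qb[\![\bz]\!]$ converge on the open unit polydisc and satisfy $F_i(\bz)=a_iF_i(\bz^q)+R_i(\bz)$, where $a_i\in\Q^*$ and $R_i\in\Qb(\bz)$ has no pole in the polydisc. Let $\beta\in\Qb^{\,r}$ have multiplicatively independent coordinates with $0<|\beta_i|<1$. If the $F_i$ are algebraically independent over $\C(\bz)$, then the $F_i(\beta)$ are algebraically independent over $\Q$.
\end{theorem}

\subsection*{Independent numbers}
Put $f_{u,j}(z)\coloneqq\sum_{n\geq1}n^j|n|_p^uz^n$. For $\beta$ as above, let $\mathcal Y$ be the set of numbers $\eta\beta^{\bv}$ with $\eta\in\mu'$ and $\bv\in\N^r$ primitive.

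\begin{proposition}\label{indep}
The numbers $f_{u,j}(y)$ with $u\geq1$, $j\geq0$, $y\in\mathcal Y$ are algebraically independent.
\end{proposition}

\begin{proof}
Consider finitely many of the series $F=f_{u,j}(\eta\bz^{\bv})$. Take a power $q>1$ of $p$ with $\eta^q=\eta$ for all $\eta$ involved. Then
$$F(\bz)=q^{j-u}F(\bz^q)+\sum_{q\nmid n}n^j|n|_p^u(\eta\bz^\bv)^n,$$
and the last sum is rational without poles in the polydisc. By Theorem \ref{mahler}, we need only show that the $F$ are algebraically independent over $\C(\bz)$. Apply Lemma \ref{ost} to $\mu_{p^\infty}^r$ acting on $\C(\!(z_1)\!)\cdots(\!(z_r)\!)$, using \eqref{rot}. This reduces us to linear independence modulo $\C(\bz)$.

Suppose that $\sum_\bv G_\bv(\bz^\bv)$ is rational, where each $G_\bv(z)$ is a linear combination of series $f_{u,j}(\eta z)$. Fix $\bv$. For each other $\bv'$ there is a derivation $\sum c_iz_i\partial_i$ that kills $\bz^{\bv'}$ and fixes $\bz^\bv$. Applying all of them, we see that $(\theta^NG_\bv)(\bz^\bv)$ is rational for some $N$. Clearing denominators and sorting exponents modulo $\Z\bv$ shows that $\theta^NG_\bv\in\C(z)$. By Lemma \ref{lin}, all coefficients of $G_\bv$ vanish.
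\end{proof}

\subsection*{Reduction to a non-vanishing statement}
Fix an algebraic $\alpha$ with $0<|\alpha|<1/\Lambda$. Let $\Gamma$ be the group generated by $\alpha$ and the nonzero $\xi_i$, and let $r\geq1$ be its rank. For each set $I$ of indices of nonzero roots, put $\xi_I=\prod_{i\in I}\xi_i$; then $|\alpha\xi_I|<1$.

Following \cite[Lemma 3]{LP2}, enclose the points $\alpha\xi_I$ in a rational simplicial cone of $\Gamma\otimes\R$ on whose edges $\log|\cdot|$ is negative. Sufficiently divisible generators of the edges give $\beta=(\beta_1,\dots,\beta_r)$ as in Theorem \ref{mahler} such that all $\alpha\xi_I$ lie in $\mu\beta^{\N^r}$.

Let $\mathcal G\coloneqq\Qb^*/\mu_{p^\infty}$, and identify its torsion subgroup with $\mu'$. Define integers $m(x)$ by the following identity in the group ring $\Z[\mathcal G]$:
\begin{equation}\label{defm}
\sum_{x\in\mathcal G}m(x)[x]=[\alpha^e]\prod_{\xi_i\neq0}([\xi_i^e]-1).
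\end{equation}
For fixed $j\geq0$, put
$$w(a)\coloneqq a^{-j-1}|a|_p^{-s-1}\quad(a\in\Q_{>0}),\qquad\nu(y)\coloneqq\sum_{a\geq1}m(y^a)w(a)\quad(y\in\mathcal Y).$$
The function $w$ is positive and multiplicative. The next section proves:

\begin{proposition}\label{key}
For every $j\geq0$ there is $y\in\mathcal Y$ with $\nu(y)\neq0$.
\end{proposition}

\begin{theorem}\label{values}
The numbers $(\theta^jZ_\sigma)(\alpha)$, $j\geq0$, are algebraically independent over $\Q$, and so are the numbers $\zeta_\sigma^{(j)}(\alpha)/\zeta_\sigma(\alpha)$, $j\geq1$.
\end{theorem}

\begin{proof}
We compute modulo the additive group $\Qb$. For algebraic $x$ with $0<|x|<1$, we have $f_{0,j}(x)\equiv0$, and by \eqref{rot} the class of $f_{u,j}(x)$ depends only on the image of $x$ in $\mathcal G$. By Lemma \ref{shape}, $(\theta^jZ_\sigma)(\alpha)$ is a $\Q$-linear combination of values $f_{u,j}(x)$ with $u\leq s$ and $x\in\mu\beta^{\N^r}$, $|x|<1$. Substituting $en$ for $n$ shows that the part with $u=s$ is congruent to $\kappa e^j\sum_xm(x)f_{s,j}(x)$.

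Summing over the $a$-th roots of a root of unity $\varepsilon$ gives
$$\sum_{\eta^a=\varepsilon}f_{u,j}(\eta z)=a^{j+1}|a|_p^u\,f_{u,j}(\varepsilon z^a).$$
For $\varepsilon\in\mu'$, each root in $\mu'$ is the prime-to-$p$ part of exactly $|a|_p^{-1}$ roots in $\mu$. Hence, for primitive $\bv$,
$$f_{u,j}(\varepsilon\beta^{a\bv})\equiv a^{-j-1}|a|_p^{-u-1}\sum_{\eta\in\mu',\ \eta^a=\varepsilon}f_{u,j}(\eta\beta^\bv).$$

So $(\theta^jZ_\sigma)(\alpha)$ is an algebraic number plus a linear form in the $f_{u,j}(y)$ with $u\geq1$ and $y\in\mathcal Y$. The coefficient of $f_{s,j}(y)$ is $\kappa e^j\nu(y)$, so the form is nonzero by Proposition \ref{key}. Different $j$ involve disjoint sets of the numbers in Proposition \ref{indep}, which proves the first claim. The second follows, because the first $n$ numbers of either list generate the same field over $\Qb$.
\end{proof}

\section{Non-vanishing}\label{nonvan}

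We prove Proposition \ref{key}. The integer $j$ is fixed throughout.

\subsection*{Rank at least two}
Suppose $r\geq2$, and write $(\alpha\xi_I)^e\in\mu\beta^{\ba_I}$. The vectors $\ba_I\in\N^r\setminus\{0\}$ span $\R^r$, and $I$ contributes to \eqref{defm} with sign $(-1)^{|I|}$. It suffices to find a linear form $L$ that vanishes on at least one $\ba_I$, and only for sets $I$ of one parity. Indeed, we then choose $y\in\mathcal Y$ having the corresponding $(\alpha\xi_I)^e$ as a power in $\mathcal G$, and $\nu(y)$ is a nonempty sum of terms of equal sign.

No $\xi_i$ is a root of unity, so $\ba_{\{i\}}\neq\ba_\emptyset$. Choose a linear form $L_0$ that is positive on all $\ba_I$ and nonzero on all $\ba_{\{i\}}-\ba_\emptyset$. Subtracting a multiple of $L_0$ from an independent form, we get a form $L_1$ that is nonnegative on all $\ba_I$ and vanishes on some but not all of them. Among the $\ba_I$ with $L_1=0$, let $\ba=\ba_{I_0}$ maximise $L_0$. Then
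$$\ba_{I_0\triangle J}=\ba+\sum_{i\in J}\bc_i,\qquad\bc_i=\pm(\ba_{\{i\}}-\ba_\emptyset),$$
where $L_1(\bc_i)\geq0$, and $L_0(\bc_i)<0$ whenever $L_1(\bc_i)=0$.

Let $\gamma$ be the maximum of $L_0/L_1$ over the $\ba_I$ with $L_1>0$, and put $L=L_0-\gamma L_1$. Then $L$ vanishes on some $\ba_I$, and $L(\ba)>0$. If $L_1(\bc_i)>0$, then $L(\bc_i)\leq-L(\ba)$. If $L_1(\bc_i)=0$, then $L(\bc_i)<0$. If $L(\ba_{I_0\triangle J})=0$, then $L_1$ is positive at this point, so $J$ contains an index of the first kind; the inequalities then force $|J|=1$. This finishes the case $r\geq2$.

\subsection*{Rank one: a normal form}
Let $r=1$. Some $\xi_i$ is a $p$-adic unit of infinite order, so all nonzero $\xi_i$ are $p$-adic units. Let $h\geq1$ be the number of nonzero $\xi_i$ with $i\leq g$. Then
\begin{equation}\label{sh}
s\geq h.
\end{equation}
For these $h$ indices, $\xi_i^e$ reduces to $1$ in the residue field. So their images in $\mathcal G$ generate a torsion-free group of rank one. Let $X$ be its generator with $|X|>1$, and write $\xi_i^e=X^{\pm b_i}$, where $b_1,\dots,b_h$ are positive with greatest common divisor $1$.

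Put $Y=\overline X$. The element $\omega=Y/X$ has absolute value $1$, so it is torsion, of some order $t$ prime to $p$. We claim that $t\mid12$. The Galois group of $\Q$ permutes the $\xi_i^e$. It therefore preserves $\langle X,Y\rangle$, acts by $\pm1$ on this group modulo torsion, and maps each pair $\{X^{b_i},Y^{b_i}\}$ to itself or to its inverse. Thus the conjugates of $\omega^{b_i}$ are among $\omega^{\pm b_i}$, so $\omega^{12b_i}=1$ for all $i$, and the claim follows.

Set
$$P(U)\coloneqq\prod_{i=1}^h(1-U^{b_i}),\qquad B\coloneqq\sum_{i=1}^hb_i,\qquad n_k\coloneqq\#\{i:b_i=k\},$$
and let $b$ be the least $b_i$ prime to $p$. By Lemma \ref{eigen},
$$\sum_xm(x)[x]=[x_0]\,P([X])\,P([Y])$$
for some $x_0\in\mathcal G$. Write $x_{k,l}=x_0X^kY^l$ and $m_{k,l}=m(x_{k,l})$. Then $m_{k,l}$ is the sum of the coefficients of $U^{k'}V^{l'}$ in $P(U)P(V)$ over $k'+l'=k+l$ and $l'\equiv l\pmod t$.

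Let $H=\langle x_0,X,Y\rangle$, and let $\deg x$ denote the exponent of $\beta$ in $x\in\mu'\beta^\Z$. If $\deg H=D\Z$, then $\nu(y)=w(D)\sum_am(y^{Da})w(a)$, and $y^D$ runs through $\mu'\beta^D$. Replacing $\beta$ by $\beta^D$, we may assume that $\deg H=\Z$. Put
$$a_0=\deg x_0,\qquad\delta=-\deg X>0,\qquad a_1=a_0-2\delta B.$$
Then $\gcd(a_0,\delta)=1$, and the support of $m$ has degrees in $[a_1,a_0]$. Both endpoints occur, so $a_1>0$. Choose $T\in\mu'\beta$ with $X=T^{-\delta}$, so that
$$x_{k,l}=\varepsilon\,\omega^l\,T^{a_0-\delta(k+l)}\qquad\text{for some }\varepsilon\in\mu'.$$

For $\ell\in\{2,3\}$, let $C_\ell$ be the set of $(k,l)\in\Z^2$ such that $x_{k,l}$ is an $\ell$-th power in $H$ if $\ell\mid t$, and let $C_\ell=\emptyset$ otherwise. If $C_\ell\neq\emptyset$, then $X$ and $Y$ generate $H/H^\ell\cong(\Z/\ell)^2$, so $C_\ell$ is a single coset of $\ell\Z^2$.

\emph{We assume from now on that $\nu(\eta T)=0$ for all $\eta\in\mu'$, and derive a contradiction.}

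\subsection*{Constraints from the top and from the bottom}

\begin{lemma}\label{top}
Suppose that $k+l\leq B$ and $p\nmid\deg x_{k,l}$. If $(k,l)\notin C_2\cup C_3$, then $m_{k,l}=0$. If $(k,l)$ lies in $C_\ell$ for exactly one $\ell\in\{2,3\}$, then $\ell^{j+1}\mid m_{k,l}$.
\end{lemma}

\begin{proof}
Let $x=x_{k,l}$ and $a=\deg x$, so that $a>a_0/2$. Since $p\nmid a$, there is $\eta\in\mu'$ of order divisible by $a$ such that $y=\eta T$ satisfies $y^a=x$. The equation $\nu(y)=0$ reads
$$m(x)=-\sum_{a'\neq a}m(y^{a'})\,w(a'/a).$$
Consider a nonzero term, and let $n$ be the denominator of $a'/a$. Since $0<a'<2a$, we have $n>1$. Since $\eta^{a'-a}\in\langle\omega\rangle$, we have $a\mid t(a'-a)$, so $n\mid t$. Finally, $y^{\gcd(a,a')}\in H$, so $x\in H^n$. Thus every prime $\ell\mid n$ has $(k,l)\in C_\ell$. In the first case there are no nonzero terms. In the second, every $n$ is a power of $\ell$, so every $w(a'/a)$ has $\ell$-adic valuation at least $j+1$.
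\end{proof}

For the second constraint, write $a^\flat=a|a|_p$ for the prime-to-$p$ part of $a$. For $x=\varepsilon_xT^a$ with $\varepsilon_x\in\mu'$, the sum of $\eta^N$ over the $\eta\in\mu'$ with $\eta^a=\varepsilon_x$ is $a^\flat\varepsilon_x^{N/a}$ if $a^\flat\mid N$, and $0$ otherwise. (The ring $\Z[1/p]$ acts on $\mu'$.) So $\sum_\eta\nu(\eta T)\eta^N=0$ becomes
\begin{equation}\label{fourier}
\sum_{a\,:\,a^\flat\mid N}(a^\flat)^{-j}\,p^{(s-j)\ord_pa}\,Q_a(N/a)=0,\qquad Q_a(n)\coloneqq\sum_{\deg x=a}m(x)\varepsilon_x^n.
\end{equation}
Up to a root of unity, $Q_a(n)$ is the coefficient of $U^{(a_0-a)/\delta}$ in $P(U)P(\omega^nU)$. Since $U^BP(1/U)=\pm P(U)$, it is also, up to a root of unity, the coefficient of $U^{(a-a_1)/\delta}$ in $P(U)P(\omega^{-n}U)$.

\begin{lemma}\label{bottom}
We have $p^{h-j}\leq2h$. Consequently:
\begin{enumerate}
\item $\ell^{j+1}>\max(h,2h-2)$ for every prime $\ell\neq p$;
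\item if $p\geq5$, then $2^{j+1}>h(h-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sh}, we may assume $j<s$, and it suffices to show $p^{s-j}\leq2h$. For $p\nmid N$, Equation \eqref{fourier} gives
$$\sum_{a\mid N}a^{-j}Q_a(N/a)\equiv0\pmod{p^{s-j}}\qquad\text{in }\Z_{(p)}[\mu'].$$
If $p\nmid a_1$, then $N=a_1$ makes a root of unity divisible by $p$. So $p\mid a_1$ and $p\nmid\delta$. It follows that $Q_a=0$ for all $a<a_1+\delta b$ prime to $p$.

The polynomial $P(U)P(\omega^{-1}U)$ is the product of the factors $1-(1+\omega^{-b_i})U^{b_i}+\omega^{-b_i}U^{2b_i}$. Let $R\,U^k$ be its first nonzero term with $p\nmid k$. If some $b_i<2b$ prime to $p$ has $\omega^{b_i}\neq-1$, then $k$ is the least such $b_i$, and $R=-n_k(1+\omega^{-k})$. Otherwise $\omega^b=-1$, $p$ is odd, $k=2b$, and $R=-n_b-2n_{2b}$. In both cases $k\leq2b$, and $R$ is a nonzero algebraic integer whose conjugates have absolute value at most $2h$.

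Take $N=a_1+\delta k$. Its proper divisors are prime to $p$ and less than $a_1+\delta b$, so the congruence says that $p^{s-j}$ divides $R$. Hence $p^{s-j}\leq2h$.

Part (1) is trivial for $h=1$. If $h\geq2$ and $\ell^{j+1}\leq2h-2$, then
$$h+1\leq\lfloor\log_\ell(2h-2)\rfloor+\lfloor\log_p2h\rfloor.$$
As $\ell\neq p$, the right side is at most $h$ for $h=2,3$, and at most $\log_22h+\log_32h<h+1$ for $h\geq4$. This proves (1). For (2), if $h\leq12$, then $h-j\leq1$ and $2^{j+1}\geq2^h>h(h-1)$. If $h\geq13$, then $2^{j+1}\geq2^{h+1}/\sqrt{2h}>h^2$.
\end{proof}

\begin{lemma}\label{six}
We have $C_2=2\Z^2$ and $C_3=3\Z^2$. In particular, $6\mid t$, $p\geq5$, $6\mid a_0$ and $\gcd(\delta,6)=1$.
\end{lemma}

\begin{proof}
We must show that $(0,0)\in C_2\cap C_3$. If $p\nmid a_0$, this follows from Lemma \ref{top}, because $m_{0,0}=1$.

Suppose $p\mid a_0$. Then Lemma \ref{top} applies to $(b,0)$ and $(0,b)$. The coefficients $m_{b,0}=m_{0,b}$ equal $-n_b$ if $t\nmid b$, and $-2n_b$ if $t\mid b$. They are nonzero, so $t>1$. If $t\mid b$, we therefore have $b>1$ and $n_b\leq h-1$. In either case $|m_{b,0}|\leq\max(h,2h-2)$. By Lemmas \ref{top} and \ref{bottom}(1), both $(b,0)$ and $(0,b)$ lie in $C_2\cap C_3$. They are thus congruent modulo $6$, so $6\mid b$ and $(0,0)\in C_2\cap C_3$.
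\end{proof}

\subsection*{End of the proof}
Let $c$ be the least $b_i$ not divisible by $6$. Every exponent of $P$ not divisible by $6$ is at least $c$, so $m_{c,0}=-n_c$. Since $(c,0)\notin C_2\cap C_3$, Lemmas \ref{top} and \ref{bottom}(1) force $p\mid a_0-\delta c$. Hence $p\nmid\delta$, and
\begin{equation}\label{applies}
\text{Lemma \ref{top} applies to $(k,l)$ whenever $k+l\leq B$ and $k+l\not\equiv c\pmod p$.}
\end{equation}

\emph{Case 1: $2c>B$.} All other $b_i$ are less than $c$, hence divisible by $6$. So $\gcd(c,6)=1$ and $P=(1-U^c)P_0$ with $P_0\in\Z[U^6]$. The odd part of $P(U)P(\omega U)$ is
$$-(1+\omega^c)\,U^cP_0(U)P_0(\omega U),$$
which is nonzero since $\omega^c$ has order $t\geq6$. The odd degrees in the support of $m$ are prime to $6$ and lie between $a_1+\delta c$ and $a_1+\delta(2B-c)$. Any two of them thus have ratio less than $3$, and hence less than $p$.

Choose an odd $a$ with $Q_a(1)\neq0$ and $a^\flat$ minimal, and put $N=a^\flat$ in \eqref{fourier}. For each $a'$ in that sum, $a'$ is odd and $N/a'$ is invertible modulo $t$. By Galois conjugation, $Q_{a'}(N/a')\neq0$ if and only if $Q_{a'}(1)\neq0$. In that case $a'^\flat=a^\flat$ by minimality, and so $a'=a$. Thus \eqref{fourier} has exactly one nonzero term, which is absurd.

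\emph{Case 2: $2c\leq B$ and $p\nmid c$.} By \eqref{applies}, Lemma \ref{top} applies to $(c,c)$, and $m_{c,c}=n_c^2\neq0$. Hence $(c,c)$ lies in exactly one of $C_2$ and $C_3$, and $2^{j+1}\leq n_c^2$. In particular $c>1$, so $n_c\leq h-1$. This contradicts Lemma \ref{bottom}(2).

\emph{Case 3: $p\mid c$.} Choose $\ell\in\{2,3\}$ with $\ell\nmid c$, and put $M=(6/\ell)^{j+1}$. For a polynomial $F$, let $F^*$ be the sum of its terms with exponent prime to $\ell$. For $\rho^\ell=1$, put
$$W_\rho(U)\coloneqq U^{-c}P^*(U)P(\rho U)=-n_c+\cdots.$$
The coefficient of $U^n$ in $W_\rho$ is a sum of terms $\rho^lm_{k,l}$ with $k+l=c+n$ and $\ell\nmid k$. By \eqref{applies}, it is divisible by $M$ if $p\nmid n$ and $n\leq B-c$. Note that every $b_i$ prime to $p$ differs from $c$, and so is at most $B-c$. Factor $P=P_0P_1$, where $P_0$ collects the factors with $\ell\mid b_i$.

Suppose first that $P_1\in\Z[U^p]$. Then $W_1=(U^{-c}P_1^*P_1)P_0^2$, and the first factor lies in $\Z[U^p]$. The coefficient of $U^b$ is therefore $2n_bn_c$, so $M\mid2n_bn_c$.

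Otherwise, let $b'$ be the least $b_i$ prime to $\ell p$, and let $\rho$ have order $\ell$. We have $W_\rho=W_1\cdot P_1(\rho U)/P_1(U)$. The first term of the power series $P_1(\rho U)/P_1(U)$ with exponent prime to $p$ is $n_{b'}(1-\rho^{b'})U^{b'}$. Comparing coefficients of $U^{b'}$ modulo $M$ gives $M\mid n_cn_{b'}(1-\rho^{b'})$ in $\Z[\rho]$. As $1-\rho^{b'}$ divides $\ell$, we get $M\mid n_cn_{b'}$.

In both situations $h\geq2$ and $2^{j+1}\leq M\leq h^2/2\leq h(h-1)$, contrary to Lemma \ref{bottom}(2). This completes the proof of Proposition \ref{key}, and with it that of Theorem \ref{A}. \qed

\begin{thebibliography}{99}

\bibitem{ADH} B.~Adamczewski, T.~Dreyfus and C.~Hardouin, \emph{Hypertranscendence and linear difference equations}, J. Amer. Math. Soc. \textbf{34} (2021), 475--503.

\bibitem{AF} B.~Adamczewski and C.~Faverjon, \emph{Mahler's method in several variables and finite automata}, Ann. of Math.; arXiv:2012.08283, with addendum arXiv:2407.18578 (numbering as quoted in the addendum).

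\bibitem{BHN} F.~Baril Boudreau, E.~Holmes and K.~D.~Nguyen, \emph{Adelic perturbation of rational functions and applications}, arXiv:2307.07910.

\bibitem{BV} P.~Bundschuh and K.~V\"a\"an\"anen, \emph{Algebraic independence results on the generating Lambert series of the powers of a fixed integer}, Hardy--Ramanujan J. \textbf{38} (2015).

\bibitem{BC} J.~Byszewski and G.~Cornelissen, \emph{Dynamics on abelian varieties in positive characteristic}, with an appendix by R.~Royals and T.~Ward, Algebra Number Theory \textbf{12} (2018), 2185--2235.

\bibitem{BCH} J.~Byszewski, G.~Cornelissen and M.~Houben, \emph{Dynamics of endomorphisms of algebraic groups}, arXiv:2209.00085.

\bibitem{Dem} M.~Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. \textbf{302}, Springer, 1972.

\bibitem{HS} C.~Hardouin and M.~F.~Singer, \emph{Differential Galois theory of linear difference equations}, Math. Ann. \textbf{342} (2008), 333--377.

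\bibitem{Kub} K.~K.~Kubota, \emph{On the algebraic independence of holomorphic solutions of certain functional equations and their values}, Math. Ann. \textbf{227} (1977), 9--50.

\bibitem{LP1} J.~H.~Loxton and A.~J.~van der Poorten, \emph{Arithmetic properties of certain functions in several variables II}, J. Austral. Math. Soc. Ser. A \textbf{24} (1977), 393--408.

\bibitem{LP2} J.~H.~Loxton and A.~J.~van der Poorten, \emph{Algebraic independence properties of the Fredholm series}, J. Austral. Math. Soc. Ser. A \textbf{26} (1978), 31--45.

\bibitem{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Nis} Ku.~Nishioka, \emph{On a problem of Mahler for transcendency of function values}, J. Austral. Math. Soc. Ser. A \textbf{33} (1982), 386--393.

\bibitem{Ost} A.~Ostrowski, \emph{\"Uber Dirichletsche Reihen und algebraische Differentialgleichungen}, Math. Z. \textbf{8} (1920), 241--298.

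\end{thebibliography}

\end{document}
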